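# A short proof of the conditional limit theorem for $\ell^p$ spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ramanan proved that a random point of a high-dimensional $\ell^p$ sphere, conditioned to have small $\ell^q$ norm with $q<p$, has asymptotically the same finite-dimensional marginals as a random point of an $\ell^q$ sphere. Their proof goes through a large deviation principle in Wasserstein space. We give a short elementary proof. Deleting one coordinate turns the conditioned sphere into essentially the intersection of two solid balls, and the inequalities of Chebyshev and Hoeffding then suffice. The proof treats cone and surface measure together and includes the critical value of the constraint. It also gives convergence in total variation, with a rate.

## 1. Statement and previous work

For $r>0$, write $\|x\|_r^r=\sum_i|x_i|^r$. For a law $\nu$ on $\mathbb R$, write $m_r(\nu)=\int|x|^r\,d\nu$, and let $\nu^k$ be its $k$-fold product. For $1\le p<\infty$, $0<q<p$ and $b>0$, put

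$$
S_{n,p}=\{x\in\mathbb R^n:\|x\|_p^p=n\},\qquad
E_{n,b}=\{x\in S_{n,p}:\|x\|_q^q\le nb\}.
$$

The *uniform measure* on $S_{n,p}$ means either normalized surface area or the cone measure. The cone measure gives a set $F$ mass proportional to the volume of $\{cx:x\in F,\ 0\le c\le1\}$. All statements hold for either choice, on each sphere that occurs.

Let $Q_{n,b}$ be the uniform measure on $S_{n,p}$ conditioned on $E_{n,b}$, and let $Q^{(k)}_{n,b}$ be the law of its first $k$ coordinates. For $q\ge1$, let $\lambda^{(k)}_{n,\beta}$ be the law of $\beta^{1/q}(X_1,\dots,X_k)$, where $X$ is uniform on $S_{n,q}$. Finally, set

$$
\beta_{p,q}=\frac1q\left(\frac{\Gamma(1/q)}{\Gamma((p+1)/q)}\right)^{q/p}.
$$

**Theorem 1** (Kim and Ramanan [8, Theorem 2.3]). *Let $1\le q<p<\infty$, $0<\beta\le\beta_{p,q}$ and $k\in\mathbb N$. If $\rho$ metrizes weak convergence, then*

$$
\lim_{\epsilon\downarrow0}\ \lim_{n\to\infty}\ \rho\big(Q^{(k)}_{n,\beta+\epsilon},\ \lambda^{(k)}_{n,\beta}\big)=0 .
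$$

### Previous work

The only proof of Theorem 1 that I know of is the original one. It has three stages.

1. It proves a large deviation principle for the empirical measure under the cone measure. This uses a representation by independent variables, Sanov's theorem, an infinite-dimensional Cramér theorem, the Donsker–Varadhan formula and the contraction principle.
2. It upgrades the principle to the Wasserstein topology, and transfers it to surface measure by the lemmas of Varadhan and Bryc.
3. It applies the Gibbs conditioning principle, propagation of chaos, entropy maximization and the unconditional limit theorem for $\ell^q$ spheres [9, 11, 12].

Frühwirth and Prochno [4] follow the same scheme for Orlicz balls. Nam [10] treats several thickened equality constraints, also by large deviations.

Chatterjee [1] had earlier studied the intersection of an $\ell^1$ sphere with an $\ell^2$ sphere, and obtained rates in Kolmogorov distance. His argument uses a thickening based on Euclidean rotational symmetry, a bivariate local limit theorem and Hoeffding's inequality. For a single constraint, total variation bounds better than the one below are known [7, 11, 12].

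### What is new

The main contribution is a proof of Theorem 1 that needs none of the three stages above, and no thickening or local limit theorem. Its key point is to compare the conditioned sphere with its coordinate projections, in (4) and (5) below. Besides calculus and Chebyshev's inequality, it uses only Hoeffding's inequality [6]: if $G$ is the average of $J$ independent Bernoulli variables of mean $a$, then

$$
\mathbb P(G\ge a+\delta)\le e^{-2J\delta^2}\qquad(\delta>0). \tag{1}
$$

The same proof gives a stronger result. Let $\mu_{q,b}$ be the law with density proportional to $e^{-|x|^q/(qb)}$. Put

$$
d_{\rm TV}(P,P')=\sup_A\,\big(P(A)-P'(A)\big),\qquad \alpha=\max\{1/2,\ q/p\}<1 .
$$

**Theorem 2.** *Let $1\le q<p<\infty$. There is a weakly continuous family of laws $(\nu_b)_{b>0}$, with $\nu_b=\mu_{q,b}$ for $b\le\beta_{p,q}$, with the following property. For each $b>0$ there are $C$ and $n_0$ such that, for $n\ge n_0$ and $1\le k\le n$,*

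$$
d_{\rm TV}\big(Q^{(k)}_{n,b},\ \nu_b^k\big)\le C\sqrt{k/n^{1-\alpha}} .
$$

*If $b\le\beta_{p,q}$, then also*

$$
d_{\rm TV}\big(Q^{(k)}_{n,b},\ \lambda^{(k)}_{n,b}\big)\le C\sqrt{k/n^{1-\alpha}} .
$$

Thus the $\epsilon$ in Theorem 1 can be dropped, and $k$ may grow as $o(n^{1-\alpha})$. I do not claim that the rate is sharp. The large deviation principle of [8], which has other uses, is not reproved here.

Several of the ingredients are borrowed. Comparing a conditioned law with a product law at subexponential cost goes back at least to Csiszár [3]. The volume bound for a typical set is Shannon's; see [2, §8.2]. Putting excess mass on one coordinate is familiar from condensation [5]. The use of Hoeffding's inequality, and the way existence and uniqueness of the limit law are obtained in Lemma 4, follow Chatterjee [1].

## 2. The main estimate

Consider a law $\nu$ on $\mathbb R$ with density $Z^{-1}e^{-s|x|^p-t|x|^q}$, where $s,t\ge0$ and $s+t>0$. Say that $\nu$ **fits** $b$ if

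$$
m_p(\nu)\le1,\qquad m_q(\nu)\le b,\qquad s\,m_p(\nu)+t\,m_q(\nu)=s+tb. \tag{2}
$$

**Proposition 3.** *Let $1\le p<\infty$, $0<q<p$ and $b>0$, and suppose that $\nu$ fits $b$. There are $C$ and $n_0$ such that, for $n\ge n_0$, the set $E_{n,b}$ has positive uniform measure and*

$$
d_{\rm TV}\big(Q^{(k)}_{n,b},\ \nu^k\big)\le C\sqrt{k/n^{1-\alpha}}\qquad(1\le k\le n). \tag{3}
$$

**Proof.** Write $S,E,Q,m_r$ for $S_{n,p},E_{n,b},Q_{n,b},m_r(\nu)$. Constants depend only on $p,q,b,\nu$, and $n$ is large. Let $\pi_i:\mathbb R^n\to\mathbb R^{n-1}$ delete the $i$-th coordinate. Write $|B|$ for the volume of $B\subset\mathbb R^{n-1}$.

**Step 1: Replace the sphere by its projections.** Let $\sigma$ be surface area on $S$, and let $N$ be the outer unit normal, which is defined $\sigma$-almost everywhere. The cone over $F\subset S$ has volume $\frac1n\int_F\langle x,N\rangle\,d\sigma$. So the uniform measure is proportional to $d\omega=w\,d\sigma$, where $w=1$ or $w=\langle x,N\rangle$. In both cases

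$$
|N_n|\le w\le n\sum_i|N_i| .
$$

For $w=1$ this is clear. For $w=\langle x,N\rangle$, the lower bound holds because the convex body bounded by $S$ contains $\pm e_n$, and the upper bound holds because $|x_i|\le n$.

For each $i$, the sphere is the union of the two graphs $x_i=\pm(n-\|\pi_ix\|_p^p)^{1/p}$. On each graph, $\pi_i$ is a homeomorphism onto a closed ball and has Jacobian $|N_i|$. Hence $|\pi_iF|\le\int_F|N_i|\,d\sigma\le2|\pi_iF|$ for every Borel set $F\subset S$. It follows that

$$
|\pi_nF|\ \le\ \omega(F)\ \le\ 2n^2\max_i|\pi_iF| . \tag{4}
$$

The projections of $E$ satisfy

$$
\big\{y:\|y\|_p^p\le n,\ \|y\|_q^q\le nb-n^{q/p}\big\}
\ \subset\ \pi_iE\ \subset\
\big\{y:\|y\|_p^p\le n,\ \|y\|_q^q\le nb\big\}. \tag{5}
$$

The second inclusion is immediate. For the first, insert $(n-\|y\|_p^p)^{1/p}$ as the $i$-th coordinate. This gives a point of $S$ and adds at most $n^{q/p}$ to $\|y\|_q^q$.

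**Step 2: Compare volume with product measure.** The density of $\nu^{n-1}$ is

$$
g(y)=Z^{1-n}\exp\big(-s\|y\|_p^p-t\|y\|_q^q\big).
$$

Put $D=Z^{1-n}e^{-n(s+tb)}$. By (5), $g\ge D$ on $\pi_iE$. Therefore, for every Borel set $F\subset E$,

$$
D\,|\pi_iF|\le\nu^{n-1}(\pi_iF). \tag{6}
$$

To bound $|\pi_nE|$ from below, let $L=\sqrt{2(m_{2p}+m_{2q})}$ and consider the typical set

$$
T=\big\{y\in\mathbb R^{n-1}:\ \big|\,\|y\|_r^r-nm_r\big|\le L\sqrt n\ \text{ for } r=p \text{ and } r=q\big\}.
$$

Under $\nu^{n-1}$, the second moment of $\|y\|_r^r-nm_r$ is $(n-1)(m_{2r}-m_r^2)+m_r^2\le nm_{2r}$. Chebyshev's inequality gives $\nu^{n-1}(T)\ge\frac12$. By the equality in (2), $g\le De^{(s+t)L\sqrt n}$ on $T$. Hence

$$
D\,|T|\ge\tfrac12e^{-(s+t)L\sqrt n}.
$$

Now shrink $T$ by the factor

$$
\theta=\min\left\{\Big(\frac{n}{n+L\sqrt n}\Big)^{1/p},\ \Big(\frac{nb-n^{q/p}}{nb+L\sqrt n}\Big)^{1/q}\right\}=1-O(n^{\alpha-1}).
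$$

Since $m_p\le1$ and $m_q\le b$, the set $\theta T$ lies in the leftmost set in (5). Thus

$$
D\,|\pi_nE|\ge\theta^{n-1}D\,|T|\ge e^{-O(n^\alpha)} . \tag{7}
$$

In particular $\omega(E)>0$. Combining (4), (6) and (7), we obtain a constant $K\ge1$ such that every Borel set $F\subset E$ satisfies

$$
Q(F)=\frac{\omega(F)}{\omega(E)}\le e^{Kn^\alpha}\max_i\nu^{n-1}(\pi_iF). \tag{8}
$$

**Step 3: Count blocks.** Fix a Borel set $A\subset\mathbb R^k$, and put

$$
a=\nu^k(A),\qquad J=\lfloor n/k\rfloor,\qquad \delta=\sqrt{Kn^\alpha/J}.
$$

Split the first $Jk$ coordinates of $x\in\mathbb R^n$ into $J$ consecutive blocks of length $k$. Let $G(x)$ be the fraction of these blocks that lie in $A$, and let

$$
F=\{x\in E:\ G(x)\ge a+\delta+1/J\}.
$$

Changing one coordinate changes $G$ by at most $1/J$. So $G\ge a+\delta$ on the whole cylinder $\pi_i^{-1}(\pi_iF)$, and (1) gives

$$
\nu^{n-1}(\pi_iF)=\nu^n\big(\pi_i^{-1}(\pi_iF)\big)\le e^{-2J\delta^2}=e^{-2Kn^\alpha}.
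$$

By (8), $Q(F)\le e^{-Kn^\alpha}\le n^{-1/2}$. Since $Q$ is invariant under permutations of the coordinates,

$$
Q^{(k)}_{n,b}(A)=\int G\,dQ\ \le\ a+\delta+\frac1J+\frac1{\sqrt n}\ \le\ a+3\delta .
$$

The last step uses $\delta\ge J^{-1/2}$. As $A$ is arbitrary and $J\ge n/(2k)$, this proves (3) with $C=3\sqrt{2K}$. ∎

## 3. The limit law

The substitution $v=|x|^q/(qb)$ gives $m_r(\mu_{q,b})=(qb)^{r/q}\,\Gamma(\frac{r+1}q)/\Gamma(\frac1q)$. In particular,

$$
m_q(\mu_{q,b})=b,\qquad m_p(\mu_{q,b})=(b/\beta_{p,q})^{p/q}. \tag{9}
$$

So $\mu_{q,b}$, which has $s=0$, fits $b$ whenever $b\le\beta_{p,q}$. These laws suffice for Theorem 1 when $\beta<\beta_{p,q}$. At $\beta=\beta_{p,q}$, the inner limit in Theorem 1 involves levels above the threshold, and we need the following lemma.

**Lemma 4.** *For every $b>0$, exactly one law $\nu_b$ fits $b$. The map $b\mapsto\nu_b$ is weakly continuous, and $\nu_b=\mu_{q,b}$ for $b\le\beta_{p,q}$.*

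**Proof.** By Proposition 3, any law that fits $b$ is the limit of $Q^{(1)}_{n,b}$. This gives uniqueness. On $(0,\beta_{p,q}]$ we have $\nu_b=\mu_{q,b}$ by (9), and this family is continuous. It remains to prove existence and continuity on $[\beta_{p,q},\infty)$.

For $u\in[0,1]$, take the law with density proportional to $e^{-u|x|^p-(1-u)|x|^q}$, and let $\kappa_u$ be its dilate with $m_p(\kappa_u)=1$. Then $\kappa_u$ has a density of the required form. The law $\kappa_u$, its moments and its coefficients $s,t$ are continuous in $u$. This follows from dominated convergence, since $e^{-u|x|^p-(1-u)|x|^q}\le e^{-|x|^p}+e^{-|x|^q}$. By (9), $m_q(\kappa_0)=\beta_{p,q}$.

Let $b\ge\beta_{p,q}$. If $b\ge m_q(\kappa_1)$, then $\kappa_1$, which has $t=0$, fits $b$. Otherwise the intermediate value theorem gives $u$ with $m_q(\kappa_u)=b$, and this $\kappa_u$ fits $b$.

Finally, let $b_j\to b$ in $[\beta_{p,q},\infty)$, and write $\nu_{b_j}=\kappa_{u_j}$. If $u$ is any limit point of $(u_j)$, then (2) passes to the limit. So $\kappa_u$ fits $b$, and $\kappa_u=\nu_b$ by uniqueness. Since $[0,1]$ is compact, $\nu_{b_j}\to\nu_b$ weakly. ∎

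## 4. Proofs of the theorems

**Proof of Theorem 2.** Proposition 3 and Lemma 4 give the family $(\nu_b)$ and the first bound.

For the second bound, apply Proposition 3 with $(q,\,q/2,\,1)$ in place of $(p,q,b)$. By the Cauchy–Schwarz inequality, $\sum_i|x_i|^{q/2}\le n$ on all of $S_{n,q}$, so the conditioning is vacuous. The law $\mu_{q,1}$ fits: it has $t=0$, its $q$-th moment is $1$, and hence its $(q/2)$-th moment is at most $1$. Dilating by $b^{1/q}$, we get

$$
d_{\rm TV}\big(\lambda^{(k)}_{n,b},\ \mu_{q,b}^k\big)\le C\sqrt{k/n^{1/2}}\le C\sqrt{k/n^{1-\alpha}} . \tag{10}
$$

For $b\le\beta_{p,q}$ we have $\nu_b=\mu_{q,b}$, so the triangle inequality completes the proof. ∎

**Proof of Theorem 1.** Fix $\epsilon>0$. By Theorem 2 and (10), as $n\to\infty$,

$$
Q^{(k)}_{n,\beta+\epsilon}\to\nu_{\beta+\epsilon}^k
\qquad\text{and}\qquad
\lambda^{(k)}_{n,\beta}\to\mu_{q,\beta}^k=\nu_\beta^k
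$$

in total variation, and hence weakly. The inner limit therefore exists and equals $\rho(\nu_{\beta+\epsilon}^k,\nu_\beta^k)$. This tends to $0$ as $\epsilon\downarrow0$, by the continuity of $b\mapsto\nu_b$. ∎
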